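\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\APC}{\ensuremath{\mathsf{APC_1}}\xspace}
\newcommand{\SB}{\ensuremath{\mathsf{S^1_2}}\xspace}
\newcommand{\PV}{\ensuremath{\mathsf{PV_1}}\xspace}
\newcommand{\EF}{\ensuremath{\mathsf{EF}}\xspace}
\newcommand{\WF}{\ensuremath{\mathsf{WF}}\xspace}
\newcommand{\Ppoly}{\ensuremath{\mathsf{P/poly}}\xspace}
\newcommand{\NEXP}{\ensuremath{\mathsf{NEXP}}\xspace}
\newcommand{\ttb}{\mathsf{tt}}
\newcommand{\lear}{\mathsf{lear}}
\newcommand{\aut}{\mathsf{aut}}
\newcommand{\use}{\mathsf{use}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
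\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{{\bf Learning versus automatability:\\ which lower bounds are needed}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pich and Santhanam showed that a well-behaved propositional proof system $P$ efficiently proves that p-size circuits are learnable if and only if it efficiently proves its own automatability on circuit lower bounds. They assumed that $P$ p-simulates \WF and has p-size proofs that some function is hard on average for size $2^{n/4}$, and asked whether the latter assumption can be avoided. We prove the following.
\begin{itemize}
\item[1.] {\bf A weaker assumption and a stronger conclusion.} \WF can be replaced by \EF. One direction needs no lower bound. For the other, quasipolynomial-size proofs of a worst-case bound $2^{n^{\Omega(1)}}$ suffice, and the resulting learner is deterministic with error $1/\poly(n)$.
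\item[2.] {\bf An unconditional equivalence.} For every well-behaved $P$ simulating \EF, provable learning by \emph{polynomial-size} learners is equivalent to efficiently finding $P$-proofs of exponential lower bounds for a noticeable fraction of functions. It is also equivalent to provable automatability together with one provable exponential worst-case lower bound.
\item[3.] {\bf A limit.} Deleting the assumption from their theorem altogether would prove $\NEXP\not\subseteq\Ppoly$.
\end{itemize}
\end{abstract}

\section{Introduction}

A learning algorithm looks for a small circuit approximating a given function. A proof search algorithm, run on a circuit lower bound, looks for a certificate that there is no small circuit. This paper is about the conditions under which the two tasks are equivalent.
\bigskip

\noindent{\bf Learning algorithms.} We consider Valiant's model \cite{Val} with the uniform distribution and membership queries. Carmosino, Impagliazzo, Kabanets and Kolokolova \cite{CIKK} obtained learners in this model from the natural properties of Razborov and Rudich \cite{RR}.
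\medskip

\noindent{\bf Automatability.} A proof system is automatable if its proofs can be found in time polynomial in the length of a shortest one \cite{BPR}. Automating Resolution is $\mathsf{NP}$-hard \cite{AM}. For Extended Frege \EF, the known hardness results rest on specific cryptographic assumptions, see \cite{KP98,BPR} and the recent account in \cite{ARKR}.
\medskip

Pich and Santhanam \cite{PS} connected the two notions. Let $\ttb(f,t,\epsilon)$ be the formula saying that every circuit of size $t$ errs on more than an $\epsilon$-fraction of the truth-table $f$, and let $\ttb(f,t)=\ttb(f,t,0)$. Say that $P$ is automatable \emph{with gap $(S,t)$} if circuits find a $P$-proof of $\ttb(f,t)$ in time polynomial in the length of a shortest $P$-proof of $\ttb(f,S,1/2-1/S)$. The main theorem of \cite{PS} states, for $S=2^{Kn^\gamma}$, that $P$ efficiently proves weak learnability of p-size circuits by $S$-size circuits if and only if $P$ efficiently proves that it is automatable with gap $(S,n^{O(1)})$. It applies to well-behaved systems which p-simulate Je\v{r}\'abek's system \WF and satisfy
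\begin{equation}\label{e:PS}
P\text{ has p-size proofs of }\ttb(h_n,2^{n/4},1/2-1/2^{n/4})\text{ for some functions }h_n.
\end{equation}
The first open problem in \cite{PS} is whether (\ref{e:PS}) can be avoided.

\subsection{Our results}

We work with \emph{decent} proof systems (Definition \ref{d:decent}). They include \EF and all systems covered by the main theorem of \cite{PS}.

\begin{theorem}[Informal, cf. Theorem \ref{t:main}]\label{t:i1}
Let $P$ be decent. Assume that $P$ has quasipolynomial-size proofs of $\ttb(h_n,2^{n^\epsilon})$ for some functions $h_n$ and some $\epsilon>0$. Then, for $0<\gamma<\epsilon/(2-\epsilon)$ and $S=2^{n^\gamma}$, the following are equivalent.
\begin{itemize}
\item[1.] {\bf Provable learning.} $P$ efficiently proves that $S$-size circuits learn p-size circuits with error $1/2-1/S$.
\item[2.] {\bf Provable automatability.} $P$ efficiently proves that it is automatable with gap $(S,n^{O(1)})$.
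\item[3.] {\bf Provable strong learning.} For all $k$ and $\beta>0$, $P$ efficiently proves that deterministic non-adaptive $2^{n^\beta}$-size circuits learn $n^k$-size circuits with error $1/n^k$.
\end{itemize}
The implications $3\rightarrow1\rightarrow2$ hold without the assumption.
\end{theorem}

The formal version contains the main theorem of \cite{PS} as a special case. Compared with (\ref{e:PS}), the lower bound is worst-case, it is only subexponential, and its proofs may be quasipolynomially long. Item 3 shows that error and confidence can be amplified inside $P$, which was not established in \cite{PS}. We also get an explicit system from a weaker hypothesis than that of \cite[Corollary 3]{PS}, where $\mathsf{NE}\cap\mathsf{coNE}$ has to be exponentially hard on average.

\begin{corollary}[cf. Corollary \ref{c:main}]\label{c:i}
If a language in $\NEXP\cap\mathsf{coNEXP}$ requires circuits of size $2^{n^{\Omega(1)}}$ for all big $n$, then Items 1--3 are equivalent, for small $\gamma$, for an explicit decent system and for all decent systems simulating it.
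\end{corollary}

Our second theorem has no assumption. It concerns learners of polynomial size, and the gap in automatability becomes polynomial as well.

\begin{theorem}[Informal, cf. Theorem \ref{t:poly}]\label{t:i2}
For every decent $P$ the following are equivalent.
\begin{itemize}
\item[1.] {\bf Provable learning.} $P$ efficiently proves that $\poly(t)$-size circuits learn $t$-size circuits with error $1/2-1/\poly(t)$.
\item[2.] {\bf Provable automatability and one lower bound.} $P$ efficiently proves that it is automatable with gap $(\poly(t),t)$, and it efficiently proves $\ttb(h_n,2^{\Omega(n)})$ for some $h_n$.
\item[3.] {\bf Provable strong learning.} Item 1 holds with deterministic learners and error $1/t$.
\item[4.] {\bf Proof search on average.} Circuits of size $2^{O(n)}$ find $P$-proofs of $\ttb(f,2^{\Omega(n)})$ for a $2^{-O(n)}$-fraction of all functions $f$.
\end{itemize}
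\end{theorem}

Item 4 does not ask $P$ to prove anything about the search algorithm.
\medskip

\noindent{\bf Necessity of an assumption.} We do not remove the lower bound from the implication $2\rightarrow1$ of Theorem \ref{t:i1}. The next theorem shows what its removal would take.

\begin{theorem}[Informal, cf. Theorem \ref{t:limit}]\label{t:i3}
If $\NEXP\subseteq\Ppoly$, then every proof system is simulated by a system which is well-behaved in the sense of \cite{PS}, has provable automatability, and does not have provable learning.
\end{theorem}

Hence a positive answer to the question of \cite{PS}, even one restricted to all sufficiently strong systems, implies $\NEXP\not\subseteq\Ppoly$. A negative answer implies a superpolynomial lower bound for \EF, because a counterexample has to violate (\ref{e:PS}).

\subsection{Outline of the proof}

As in \cite{PS}, we pass from automatability to a natural property by the XOR trick of Razborov and Kraj\'i\v{c}ek (cf. \cite{Raz,Kpc}), and from there to a learner by the Nisan--Wigderson generator, following \cite{CIKK}. In the other direction, again as in \cite{PS}, the failure of a provably correct learner on $f$ is a proof that $f$ is hard. Assumption (\ref{e:PS}) is used in \cite{PS} both in the XOR trick and to support approximate counting in the theory \APC. We replace the second use.
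\medskip

\noindent{\bf Invariant lists.} Call a list $Z$ of strings \emph{invariant} if no small circuit distinguishes $Z$ from a shift $Z\oplus a$. Unlike the usual definition of pseudorandomness, this is a $\mathsf{coNP}$ statement, and it has a short proof from a lower bound for one function on few inputs. It lets us resample any short block of bits, which is all that our hybrid argument needs. Every probability is then an exact average over a list, and $P$ never has to prove that the natural property is large.
\medskip

\noindent{\bf Amplification.} We need the XOR lemma twice, to amplify worst-case hardness and to reduce the error of the learner. Both times we derive it from the regularity lemma of Trevisan, Tulsiani and Vadhan \cite{TTV}, whose potential argument is easy to formalize. We add one test, the sign of the approximator itself. This is a simple form of calibration, which Casacuberta et al. \cite{CGKR} used to prove the hardcore lemma.
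\medskip

\noindent{\bf Vacuous automatability.} For Theorem \ref{t:i3} we add to \WF, scale by scale, axioms saying that the system built so far has no short proofs of circuit lower bounds. If $\NEXP\subseteq\Ppoly$, the easy witness lemma \cite{IKW} makes all these axioms true. The system then proves that it is automatable because it proves that there is nothing to find.

\subsection{Related results}

Assumptions like (\ref{e:PS}) also underlie the results of \cite{PS23,AKPS} deriving circuit lower bounds from proof complexity lower bounds. Their status is discussed in \cite{KPS}. Kraj\'i\v{c}ek \cite{Kfdp} recently related circuit lower bounds to the strong feasible disjunction property. Proofs that $\ttb$-formulas have no short proofs were studied in \cite{PS19}, and M\"uller and Pich \cite{MP} formalized natural proofs for weak circuit classes.

Read as statements about circuits, the lemmas of Section \ref{s:lb} are variants of known results \cite{NW,BFNW,IW,STV,CIKK}. What we need is their provability. Je\v{r}\'abek \cite{J04,J05,J07} formalized the Nisan--Wigderson generator and the amplification of exponential hardness in bounded arithmetic, and the idea of counting with a hard function inside a theory is his. We give direct proofs which cover subexponential hardness too.

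\subsection{Open problems}

\noindent{\bf Superpolynomial lower bounds.} Item 1 of Theorem \ref{t:i1} implies that $P$ efficiently proves lower bounds $n^k$ for every $k$ (Lemma \ref{l:forward}). Do these suffice for $2\rightarrow1$?
\medskip

\noindent{\bf Closing the gap.} Can the average-case formula in the definition of automatability be replaced by the worst-case formula $\ttb(f,S)$?

\section{Preliminaries}

\subsection{Circuits, designs and easy witnesses}

Circuits have fan-in two and logarithms are binary. Statements about sequences are meant for all sufficiently big $n$. We identify a bit $b$ with $(-1)^b$ when we multiply or average values of functions. A \emph{list} may have repetitions, and $\E_{x\in X}$ is the average over the list $X$. We write $w|J$ for the bits of $w$ in positions $J$, and $w[J:=x]$ for $w$ with these bits overwritten by $x$.

A \emph{real circuit} has outputs $b_0,\dots,b_j\in\{\pm1\}$ representing $2^{-j}b_0+\sum_{i=1}^j2^{-i}b_i$. This represents all multiples of $2^{1-j}$ in $[-1,1]$, and we call $2^{1-j}$ the \emph{precision}. Note that a real circuit is a convex combination of its output bits. We put $\sgn 0=1$.

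An \emph{$(\ell,m)$-design} in $[d]$ is a family of $2^\ell$ subsets of $[d]$ of size $m$, any two of which share at most $\ell$ elements.

\begin{proposition}[cf. \cite{NW}]\label{p:design}
For $1\le\ell\le m$ there is
\begin{itemize}
\item[(a)] an $(\ell,m)$-design with $d=O(m^2/\ell)$;
\item[(b)] an $(\ell,m)$-design with $d=O(m^2)$ whose $j$th set is computed from $j$ by a circuit of size $\poly(m)$.
\end{itemize}
\end{proposition}

For (a), take the graphs of random maps $[m]\to[\lceil 4em/\ell\rceil]$. Two such maps agree in $\ell$ places with probability at most $4^{-\ell}$. For (b), take graphs of polynomials of degree less than $\ell$ with coefficients $0,1$ over a field of size $\Theta(m)$.

\begin{proposition}[Easy witness lemma \cite{IKW}, cf. \cite{Wil}]\label{p:ikw}
Assume $\NEXP\subseteq\Ppoly$. For each algorithm $V(x,y)$ running in time $2^{O(|x|)}$ there is $c_0$ such that, for $|x|\ge2$, if $V(x,\cdot)$ accepts some string, then it accepts the truth-table of a circuit of size $|x|^{c_0}$.
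\end{proposition}

\subsection{Bounded arithmetic and proof systems}

We use Cook's theory \PV and Buss's theory \SB, with symbols for all p-time functions, and the translation $\|\cdot\|$ of $\Pi^b_1$-formulas into propositional logic, see \cite{Kpc}. Two classical results are needed. The $\forall\Sigma^b_1$-theorems of \SB are witnessed by p-time functions, provably in \PV \cite{Buss}. The $\Pi^b_1$-theorems of \PV translate to tautologies with p-size \EF-proofs \cite{Cook}.

The system \WF operates with circuits and extends \EF by a dual weak pigeonhole principle. It has p-size proofs of its own reflection principle and of the translations of $\Pi^b_1$-theorems of \APC \cite{J04}. The \emph{reflection principle} for $P$ says that a formula with a $P$-proof is true under every assignment.

The size of a proof includes the proved formula. We write $P\vdash_s\phi$ if $\phi$ has a $P$-proof of size at most $s$.

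\begin{definition}[Decent proof system]\label{d:decent}
A proof system $P$ is decent if the following holds.
\begin{itemize}
\item[D1.] $P$ simulates \EF. With a polynomial increase in proof size, $P$ is closed under modus ponens, under substitution of formulas for atoms, and under passing from $E\to\phi$ to $\phi$, where $E$ is a conjunction of extension axioms whose extension atoms do not occur in $\phi$.
\item[D2.] $P$ has p-size proofs of its reflection principle.
\item[D3.] For some p-time function $F$, $P$ has p-size proofs of: ``if $\pi$ is a $P$-proof of $\alpha(y)\to\phi(y,x)$ and $b$ satisfies $\alpha$, then $F(\pi,b)$ is a $P$-proof of $\phi(b,x)$''.
\end{itemize}
\end{definition}

\EF is decent, since \PV proves the statements in D2 and D3 for it. The systems of \cite{PS} are called \emph{\APC-decent}. They satisfy D2, and \APC verifies p-time procedures for simulating \WF, for substitution and for modus ponens. Such systems are decent. The last part of D1 is \cite[Lemma 3, Item 3]{PS}. By Item 2 of that lemma, \APC can construct a $P$-proof of $\alpha(b)$, so \APC proves the statement in D3. Its translations therefore have p-size proofs in \WF, and so in $P$.

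\begin{lemma}[Transfer]\label{l:transfer}
Let $P$ satisfy D1. Let $A_1(\xi),\dots,A_r(\xi),B(\xi)$ be bounded universal quantifications of p-time predicates such that $\SB\vdash\bigwedge_iA_i(\xi)\to B(\xi)$. For every value of $\xi$, if $P\vdash_s\|A_i(\xi)\|$ for all $i$, then $P\vdash_{\poly(s,|\xi|)}\|B(\xi)\|$.
\end{lemma}

\begin{proof}
Write $A_i=\forall y\,\alpha_i(\xi,y)$ and $B=\forall x\,\beta(\xi,x)$. The implication is $\forall\Sigma^b_1$, so \PV proves $\bigwedge_i\alpha_i(\xi,g_i(\xi,x))\to\beta(\xi,x)$ for some p-time functions $g_i$. Let $E$ be extension axioms defining the values $g_i(\xi,x)$ and the computations of $\alpha_i$ on them. Then \EF has a $\poly(|\xi|)$-size proof of $A_1'\to\dots\to A_r'\to E\to\|B(\xi)\|$, where $A_i'$ is $\|A_i(\xi)\|$ with its atoms renamed to extension atoms. A constant number of applications of D1 finishes the proof.
\end{proof}

We call a true p-time property of the fixed parameter $\xi$ a \emph{fact}. Facts have short \EF-proofs by evaluation, so we may assume them freely among the $A_i$. For example, if $\xi$ contains a design, it is a fact that it is one. Inequalities between our numerical parameters are facts too.

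\subsection{Exact counting}

The parameter $\xi$ will always be padded so that every set over which we average can be listed in time $\poly(|\xi|)$. Averages are then rational numbers computed by p-time functions. By induction on the number of terms, \SB proves linearity and monotonicity of averages, exchange of their order, and invariance under bijections. Hence it proves Markov's and Chebyshev's inequalities. In the same way it proves
\begin{equation}\label{e:prod}
\textstyle\prod_i(1-y_i)\le 1/(1+\sum_iy_i)\qquad\text{for }y_i\in[0,1].
\end{equation}
It also proves that each p-time function has p-size circuits, and that a Boolean function of $\ell$ bits given by a table has a circuit of size $O(\ell2^\ell)$.

\begin{lemma}[Regularity, in \SB, cf. \cite{TTV}]\label{l:reg}
Let $f$ be a $\pm1$-valued function on a list $X$, and let $S$ and $1/\eta\ge2$ be given in unary, with $1/\eta$ a power of two. Let $\mathcal D$ be either a list of real circuits of size $S$ and precision $\eta$, or the set of all such circuits. Then there is a real circuit $u$ of size $\poly(S,1/\eta)$ and precision $\eta^2$ such that
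$$|\E_{x\in X}[(f(x)-u(x))D(x)]|\le\eta\qquad\text{for all }D\in\mathcal D\cup\{\sgn u\}.$$
If $\mathcal D$ is a list, then $u$ is computed by a p-time algorithm.
\end{lemma}

\begin{proof}
Start with $u=0$. As long as $\E[(f-u)D]>\eta$ for some $D$ such that $D$ or $-D$ is in $\mathcal D\cup\{\sgn u\}$, replace $u$ by $u+\eta D$ truncated to $[-1,1]$. Truncation does not increase $|f-u|$, and
$$\E(f-u-\eta D)^2\le\E(f-u)^2-2\eta\,\E[(f-u)D]+\eta^2<\E(f-u)^2-\eta^2.$$
Since $\E f^2=1$, there are at most $\eta^{-2}$ rounds. Each round reuses the circuit built so far and adds $S+\poly(\log(1/\eta))$ gates. If $\mathcal D$ is a list, this is a p-time procedure. Otherwise, the existence of a run with $j$ rounds is a $\Sigma^b_1$-property of $j$, so \SB proves that there is a longest run.
\end{proof}

\section{Formalizing the statements}

\subsection{Circuit lower bounds}

The formula $\ttb(f,t,\epsilon)$ is the translation of ``every circuit of size $t$ differs from $f$ on more than $\epsilon2^n$ inputs'', where $\epsilon\ge0$ and $f$ is a truth-table of length $2^n$.\footnote{The strict inequality makes $\ttb(f,t,\epsilon)$ the exact negation of $(1-\epsilon)$-approximability, which is how it is used in \cite{PS}.} The bits of $f$ are atoms, for which we substitute constants when $f$ is fixed. \PV proves that a circuit violating the lower bound gives a falsifying assignment of the formula. By Lemma \ref{l:transfer}, we can decrease $t$ and $\epsilon$ in a provable lower bound at polynomial cost.

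For a circuit $R$ with $2^\ell$ inputs, $\use(R,t)$ is the translation of ``$R$ rejects the truth-table of every $t$-size circuit with $\ell$ inputs''. This is the usefulness of a natural property.

\subsection{Learning algorithms}\label{ss:lear}

A learner is a circuit $A$ with oracle access to $f$ and a random input $w$. It outputs a circuit $A^f(w)$ no bigger than $A$. For a list $W$ of random inputs, $\lear(A,W,t,\epsilon)$ is the translation of
\begin{quote}
``if a circuit $C$ of size $t$ computes $f$, then for some $w\in W$ the circuit $A^f(w)$ differs from $f$ on at most $\epsilon2^n$ inputs''.
\end{quote}
Here $C$ and $f$ are represented by free atoms. If $A$ is deterministic, we omit $W$.

The formulas $\lear^y$ of \cite{PS} have the same premise. They measure confidence by Je\v{r}\'abek's counting function, that is, as the fraction of successes on a list $W_y$ of $2^{O(n)}$ outputs of a Nisan--Wigderson generator based on a truth-table $y$. So, for any $y$ and any positive confidence, $\lear^y$ implies our formula with $W=W_y$. For deterministic $A$, our formula implies $\lear^y$ with confidence 1. Both implications hold in \PV. Consequently, provable learning as defined in \cite{PS} lies between Items 3 and 1 of Theorem \ref{t:main}.

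\subsection{Automatability}

We use the definition from \cite{PS}. Let $\Phi(S,t)$ be the set of pairs $\langle\ttb(f,S,1/2-1/S),\ttb(f,t)\rangle$ for all $f$ with $n$ inputs. The formula $\aut_P(B,\Phi(S,t),s)$ is the translation of ``for each $\langle\psi,\phi\rangle\in\Phi(S,t)$ and each $P$-proof of $\psi$ of size $j\le s$, the circuit $B$ outputs on $(\phi,1^j)$ a $P$-proof of $\phi$''. A bound on the size of a proof of this formula also bounds the size of $B$.

\section{From lower bounds to learning in \SB}\label{s:lb}

In this section $P$ is decent, the parameters are sufficiently big, and the polynomials $\poly(\cdot)$ depend only on $P$. Each proof is an argument in \SB followed by Lemma \ref{l:transfer}.

\subsection{Hardness amplification}

The construction uses a low-degree extension \cite{BFNW,STV}, followed by a derandomized XOR in the style of \cite{IW,HVV} with pairwise independence as in \cite{Imp}.

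\begin{lemma}\label{l:amp}
There is a constant $c_1$ with the following property. Let $h$ have $m$ inputs, $T\ge m^{c_1}$ and $P\vdash_s\ttb(h,T^{c_1})$. Then for each $n\ge c_1m^2/\log T$ there is $h'$ with $n$ inputs such that $P\vdash_{\poly(s,2^n)}\ttb(h',T,1/2-1/T)$.
\end{lemma}

\begin{proof}
Replace $T$ by a power of two in $[2T,4T]$. Then $h$ is provably hard for size $T^c$, where $c$ is as big as we wish, and in particular $T^c\le2^m$. It suffices to construct $h'$ with $O(m^2/\log T)$ inputs. Further inputs can be added as dummies, since \SB can fix them by averaging at the cost of $O(1)$ gates.
\medskip

\noindent\emph{Step 1: mild hardness.} Let $\mathbb F$ be a field of size $2^b$ with $2m^2+2\le2^b\le4m^2+4$, and let $e=\lceil m/\lceil\log m\rceil\rceil$. Embed $\{0,1\}^m$ in $\mathbb F^e$ by cutting strings into blocks of $\lceil\log m\rceil$ bits. By interpolation, $h$ extends to a polynomial $p:\mathbb F^e\to\mathbb F$ of degree at most $2m^2$. Restricting $p$ to lines, we get non-zero $\alpha_0,\dots,\alpha_{2m^2}$ and coefficients $\lambda_j$ with
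\begin{equation}\label{e:line}
\textstyle p(x)=\sum_j\lambda_j\,p(x+\alpha_jv)\qquad\text{for all }x,v\in\mathbb F^e.
\end{equation}
Let $h_1(y,i)$ be the $i$th bit of $p(y)$, where $i$ has $\lceil\log b\rceil$ bits and missing bits are 0. Then $h_1$ has $m_1$ inputs with $m\le m_1=O(m)$. The following can be checked in time $2^{O(m)}$ and are therefore facts: $p$ extends $h$, identity (\ref{e:line}) holds, the maps $v\mapsto x+\alpha_jv$ are bijections, and fixed $\poly(m)$-size circuits compute the field operations.

Put $\delta=m^{-3}$ and argue in \SB. We claim that
\begin{equation}\label{e:mild}
\text{every circuit of size }T^{c-1}\text{ differs from }h_1\text{ on at least a }\delta\text{-fraction of inputs.}
\end{equation}
Suppose $D$ is a counterexample. It gives a wrong value of $p(y)$ for at most a $2b\delta$-fraction of $y$. Call $v$ \emph{bad} for $x$ if evaluating (\ref{e:line}) with $D$ does not give $h(x)$. For each $x\in\{0,1\}^m$ the fraction of bad $v$ is at most $(2m^2+1)2b\delta\le1/8$.

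Choose $v_1,\dots,v_r$, for $r=2m+1$, one at a time so as to minimize $\sum_x4^{k(x)}$, where $k(x)$ counts the chosen directions which are bad for $x$. By averaging, each choice multiplies the sum by at most $11/8$. At the end, $4^{k(x)}\le2^m(11/8)^r<2^r$, so $k(x)<r/2$ for all $x$. The majority over $v_1,\dots,v_r$ thus computes $h$ in size $\poly(m)T^{c-1}\le T^c$, a contradiction.
\medskip

\noindent\emph{Step 2: strong hardness.} Let $q=T^3$. Let $J_1,\dots,J_q\subseteq[d]$ be a $(3\log T,m_1)$-design from Proposition \ref{p:design}(a), and let $\zeta_1,\dots,\zeta_q$ be distinct elements of the field of size $2^{m_1}$. For $w\in\{0,1\}^d$ and a pair $v=(v_1,v_2)$ of elements of this field, put
$$x_i=(w|J_i)\oplus(v_1+\zeta_iv_2),\qquad h'(w,v)=\prod_{i\le q}h_1(x_i).$$
The function $h'$ has $d+2m_1=O(m^2/\log T)$ inputs. It is a fact that $v\mapsto(x_i,x_j)$ is a bijection for each $w$ and $i\ne j$. So the $x_i$ are uniform and pairwise independent.

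Argue in \SB. Apply Lemma \ref{l:reg} to $h_1$ on $\{0,1\}^{m_1}$, with $\eta=T^{-5}$ and all circuits of size $T^{c'}$, for an absolute constant $c'$ determined below. If $c$ is big enough, (\ref{e:mild}) applies to $\sgn u$. Hence
\begin{equation}\label{e:small}
\E|u|=\E[u\sgn u]\le\E[h_1\sgn u]+\eta\le1-2\delta+\eta\le1-\delta.
\end{equation}
Let $D(w,v)$ be a Boolean circuit of size $T$. We have
\begin{equation}\label{e:tele}
Dh'=D\prod_iu(x_i)+\sum_i(h_1-u)(x_i)\,G_i,\quad\text{where}\quad G_i=D\prod_{j<i}u(x_j)\prod_{j>i}h_1(x_j).
\end{equation}
Fix $i$, $v$ and the bits of $w$ outside $J_i$. Then $x_i$ is uniform and determines $w$. Each $x_j$ with $j\neq i$ depends on at most $3\log T$ bits of $x_i$, so $u(x_j)$ and $h_1(x_j)$ can be read from tables with $T^3$ entries of $O(\log T)$ bits. Therefore $G_i$, rounded to precision $\eta$, is computed from $x_i$ by a circuit of size $T^{c'}$, where $c'$ does not depend on the size of $u$. Rounding changes $\E[(h_1-u)G_i]$ by at most $2\eta$. So each term of the sum in (\ref{e:tele}) has average at most $3\eta$.

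For the first term, let $Y=\sum_i(1-|u(x_i)|)$. By (\ref{e:small}), its mean is $\mu\ge q\delta\ge T^2$. By pairwise independence its variance is at most $\mu$, so $\Pr[Y\le\mu/2]\le4/\mu$. By (\ref{e:prod}), $\E\prod_i|u(x_i)|\le4/\mu+2/\mu\le6/T^2$.

Altogether, $\E[Dh']\le6/T^2+3q\eta=9/T^2<2/T$. That is, $D$ errs on more than a $(1/2-1/T)$-fraction of inputs.
\end{proof}

\subsection{Invariant lists}

\begin{definition}
A list $Z$ of $T$-bit strings is $T$-invariant if for each $\pm1$-valued circuit $D$ of size $T$ and each $a\in\{0,1\}^T$,
\begin{equation}\label{e:inv}
|\E_{z\in Z}D(z)-\E_{z\in Z}D(z\oplus a)|\le1/T.
\end{equation}
The translation of this $\Pi^b_1$-statement is denoted $\inv(Z,T)$.
\end{definition}

By convexity, (\ref{e:inv}) extends to real circuits of size $T$. Averaging it over all $a$ supported in a set $J$ gives
\begin{equation}\label{e:resample}
|\E_{z\in Z}D(z)-\E_{z\in Z}\E_{x\in\{0,1\}^{|J|}}D(z[J:=x])|\le1/T.
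\end{equation}
This derivation is available in \SB whenever $\{0,1\}^{|J|}$ can be listed.

\begin{lemma}\label{l:inv}
Let $T$ be a power of two, let $h$ have $m$ inputs and let $P\vdash_s\ttb(h,T^3,1/2-1/T^3)$. Then there is a list $Z$ with $|Z|\le2^{O(m^2/\log T)}$ and $P\vdash_{\poly(s,|Z|)}\inv(Z,T)$.
\end{lemma}

\begin{proof}
Since the lower bound is true, $\log T\le m$. Let $J_1,\dots,J_T\subseteq[d]$ be a $(\log T,m)$-design from Proposition \ref{p:design}(a). Let $Z$ list the strings $z=(h(w|J_1),\dots,h(w|J_T))$ for all $w\in\{0,1\}^d$.

Argue in \SB. Given $D$ and $a$, pass from $0$ to $a$ one bit at a time. Consider the step which changes the $i$th bit of the current shift $a'$, and put $D'(z)=D(z\oplus a')$. This step changes the average by
$$\pm\E_z\big[z_i\,\big(D'(z[i:=1])-D'(z[i:=-1])\big)\big].$$
Fix $w$ outside $J_i$ and let $x=w|J_i$. Then $z_i=h(x)$, and every other bit of $z$ depends on at most $\log T$ bits of $x$. So the functions $\pm D'(z[i:=\pm1])$ have circuits of size $O(T^2\log T)\le T^3$ in $x$. Each of them has correlation less than $2/T^3$ with $h$. Thus a step changes the average by at most $4/T^3$, and all steps together by at most $4/T^2\le1/T$.
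\end{proof}

\subsection{Deterministic learning from natural proofs}

\begin{lemma}\label{l:learn}
There is an integer $c_2$ with the following property. Let $U$ be a power of two, $n\le t\le U$, $2^\ell\le U$ and $T=U^{c_2}$. Let $R$ be a circuit of size $U$ with $2^\ell$ inputs which accepts at least a $1/U$-fraction of them. Assume
$$P\vdash_s\use(R,(t\log U)^{c_2})\qquad\text{and}\qquad P\vdash_s\inv(Z,T).$$
Then there is a deterministic non-adaptive learner $A$ of size $\poly(T,|Z|)$ for functions with $n$ inputs such that $P\vdash_{\poly(s,2^n)}\lear(A,t,1/t)$.
\end{lemma}

\begin{proof}
Let $M=2^\ell$ and $q=t(2\log U+3)$, and let $\eta$ be the biggest power of two not exceeding $1/(8U^2q)$. Take an $(\ell,nq)$-design $J_1,\dots,J_M\subseteq[d]$ from Proposition \ref{p:design}(b). Split each $J_j$ into consecutive blocks $J_{j,1},\dots,J_{j,q}$ of size $n$. For big $c_2$ we have $d+M\le T$. Given $z\in\{0,1\}^T$, write $x_{j,i}=z|J_{j,i}$ and $r_j=z_{d+j}$. We regard $R$ as a $0/1$-valued function of $\pm1$-valued inputs. For the target function $f$, define
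$$g_j=\prod_{i\le q}f(x_{j,i}),\qquad \Delta_j(z)=\tfrac12\big(R(g_{<j},1,r_{>j})-R(g_{<j},-1,r_{>j})\big).$$

\noindent\emph{The learner.} For $z\in Z$, $j\le M$ and $i\le q$, let $D_{z,j,i}(x)=\Delta_j(z[J_{j,i}:=x])$. For $j'<j$, each string $x_{j',i'}$ depends on at most $\ell$ bits of $x$. The learner queries $f$ on all values these strings can take and stores the answers in tables. This gives it a circuit of size $U^{O(1)}$ for $D_{z,j,i}$. Let $\mathcal D$ be the list of these circuits. The learner also queries $f$ on the list $X$ of $n$-bit prefixes of the members of $Z$. It runs the algorithm of Lemma \ref{l:reg} on $X,\mathcal D,\eta$ and outputs $\sgn u$.

The queries do not depend on $f$, and the learner has size $\poly(T,|Z|)$. The circuit $u$ has size $U^{O(1)}$ with an exponent independent of $c_2$.
\medskip

\noindent\emph{Largeness.} Let $p_j=\E_{z\in Z}R(g_{\le j},r_{>j})$. The number $p_0$ depends only on the fixed parameters. As $P$ is sound, $Z$ is $T$-invariant. Using (\ref{e:resample}) with $J=[T]$, outside the theory, we get $p_0\ge1/U-1/T\ge1/(2U)$. So $p_0\ge1/(2U)$ is a fact.
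\medskip

\noindent\emph{Correctness.} Argue in \SB. Suppose that a circuit $C$ of size $t$ computes $f$ and that $\sgn u$ errs on more than a $1/t$-fraction of inputs. Every function to which we apply (\ref{e:inv}) or (\ref{e:resample}) below is computed from $C$, $R$ and $u$ by a real circuit of size $U^{O(1)}$. We choose $c_2$ so that this is at most $T$.

For each $z$, the map $j\mapsto g_j$ has a circuit of size $\poly(n,q,t)\le(t\log U)^{c_2}$. It computes $J_j$, reads $z|J_j$ from the hardwired first $d$ bits of $z$, and applies $q$ copies of $C$. By usefulness, $p_M=0$.

Lemma \ref{l:reg} and (\ref{e:resample}), applied to $(f-u)D/2$ on the first $n$ bits, give
\begin{equation}\label{e:gen}
|\E_{x\in\{0,1\}^n}[(f-u)D]|\le\eta+2/T\qquad\text{for }D\in\mathcal D\cup\{\sgn u\}.
\end{equation}
The case $D=\sgn u$ shows that $\rho:=\E_x|u(x)|\le1-2/t+\eta+2/T\le1-1/t$. By (\ref{e:prod}), $\rho^t\le1/2$, and so $\rho^q\le1/(8U^2)$.

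Fix $j$. By the definition of $\Delta_j$ we have $p_j-p_{j-1}=\E_z[(g_j-r_j)\Delta_j]$. Write
$$g_j-r_j=-r_j+\prod_iu(x_{j,i})+\sum_i(f-u)(x_{j,i})\,H_i,\qquad H_i=\prod_{i'<i}u(x_{j,i'})\prod_{i'>i}f(x_{j,i'}).$$
We bound the three contributions.
\begin{itemize}
\item[(i)] Flipping $r_j$ negates $r_j\Delta_j$. By (\ref{e:inv}), $|\E_z[r_j\Delta_j]|\le1/T$.
\item[(ii)] Let $\kappa_i=\E_z\prod_{i'\le i}|u(x_{j,i'})|$. The blocks of $J_j$ are disjoint, so (\ref{e:resample}) for $J_{j,i}$ gives $\kappa_i\le\rho\kappa_{i-1}+1/T$. Hence $|\E_z[\Delta_j\prod_iu(x_{j,i})]|\le\kappa_q\le\rho^q+q/T$.
\item[(iii)] The function $(f-u)(x_{j,i})H_i\Delta_j$ has values in $[-1,1]$, and $H_i$ does not depend on the bits in $J_{j,i}$. By (\ref{e:resample}), its average is within $1/T$ of $\E_z\big[H_i\,\E_x[(f-u)D_{z,j,i}]\big]$. By (\ref{e:gen}), it is at most $\eta+3/T$ in absolute value.
\end{itemize}
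For big $c_2$ it follows that
$$|p_j-p_{j-1}|\le\rho^q+q\eta+(4q+1)/T\le3/(8U^2).$$
Summing over $j\le M\le U$ gives $p_0\le3/(8U)$, which contradicts $p_0\ge1/(2U)$.

All averages were over lists of size $\poly(2^n,T,|Z|)$. Since $T,|Z|\le s$, Lemma \ref{l:transfer} gives the stated proof size.
\end{proof}

\section{Main theorems}\label{s:main}

We begin with three lemmas about proof search in a decent system $P$. The second and the third follow the arguments of \cite{PS}, with the counting removed.

\begin{lemma}\label{l:inst}
Let $\theta(f,y)$ be a circuit and $P\vdash_s\theta(f,y)\to\ttb(f,t,\epsilon)$, where $f,y$ are free atoms. Then there is a circuit $G$ such that $P$ proves in size $\poly(s)$: ``if $\theta(f,y)$ holds, then $G(f,y)$ is a $P$-proof of $\ttb(f,t,\epsilon)$''.
\end{lemma}

\begin{proof}
Let $\pi$ be the given proof. Its premise is a formula $\alpha$ describing an accepting computation of $\theta$. The circuit $G$ extends $f,y$ by the values of the gates of $\theta$ to an assignment $b$ and outputs $F(\pi,b)$. That $\pi$ is a proof is a fact, so the claim follows from D3 and Lemma \ref{l:transfer}.
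\end{proof}

\begin{lemma}\label{l:forward}
Let $A$ have size at most $S$ and let $P\vdash_s\lear(A,W,t,1/2-1/S)$. Then there is a circuit $B$ of size $\poly(s,S)$ such that
\begin{itemize}
\item[(a)] $B$ outputs a $P$-proof of $\ttb(f,t)$ whenever $\ttb(f,S,1/2-1/S)$ is a tautology. If $S\le2^{n/4}$, this covers all but an $o(1)$-fraction of the functions $f$.
\item[(b)] $P\vdash_{\poly(s,s',S)}\aut_P(B,\Phi(S,t),s')$ for every $s'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta(f)$ say that no circuit $A^f(w)$, for $w\in W$, has error at most $1/2-1/S$. The assumption gives a $\poly(s)$-size proof of $\theta(f)\to\ttb(f,t)$. Let $B$ read $f$ from its input formula and apply the circuit $G$ of Lemma \ref{l:inst}. If $\theta(f)$ fails, then some $A^f(w)$ falsifies $\ttb(f,S,1/2-1/S)$. This proves the first part of (a). The same reasoning in \SB, together with D2, proves (b). Finally, by Hoeffding's inequality, the formula $\ttb(f,S,1/2-1/S)$ fails for a random $f$ with probability at most $2^{O(S\log(S+n))}e^{-2^{n+1}/S^2}=o(1)$.
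\end{proof}

\begin{lemma}[XOR trick]\label{l:xor}
Let $h$ have $\ell$ inputs, let $S$ be sufficiently big, $t\le S/2$ and $P\vdash_s\ttb(h,2S,1/2-1/S)$. There is $s'=\poly(s)$, with $s'\ge2^\ell$, such that if $P\vdash_{s''}\aut_P(B,\Phi(S,t),s')$, then $P\vdash_{\poly(s,s'')}\use(R,t)$ for some circuit $R$ which accepts at least half of all truth-tables of length $2^\ell$.
\end{lemma}

\begin{proof}
Let $\theta(f,C)$ say that $C$ is a circuit of size $t$ computing $f\oplus h$. If this holds and $D$ has size $S$, then $D\oplus C$ has size at most $2S$ and differs from $h$ exactly where $D$ differs from $f$. So $P\vdash_{\poly(s)}\theta(f,C)\to\ttb(f,S,1/2-1/S)$. Take $G$ from Lemma \ref{l:inst} and let $s'$ bound the length of its output.

Let $Acc(f)$ say that $B(\ttb(f,t),1^j)$ is a $P$-proof of $\ttb(f,t)$ for some $j\le s'$. Define
$$R(g)=Acc(g)\vee\neg Acc(g\oplus h).$$
If $R$ rejects $g$, then it accepts $g\oplus h$. So it accepts at least half of all inputs.

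Now argue in \SB, and let a $t$-size circuit $C$ compute $g$. By reflection, $Acc(g)$ fails. Since $\theta(g\oplus h,C)$ holds, $G$ yields a proof of $\ttb(g\oplus h,S,1/2-1/S)$ of size at most $s'$. By $\aut_P$, $Acc(g\oplus h)$ holds. Hence $R$ rejects $g$, and Lemma \ref{l:transfer} applies.
\end{proof}

\subsection{Subexponential-size learners}

\begin{theorem}[Learning versus automatability]\label{t:main}
Let $P$ be decent, $K>0$, $0<\gamma<1$ and $S=S(n)=2^{Kn^\gamma}$. Consider the following statements.
\begin{itemize}
\item[1.] {\bf Provable learning.} For each $k\ge1$ there are learners $A$ of size $S$ and lists $W$ such that $P\vdash_{2^{O(n)}}\lear(A,W,n^k,1/2-1/S)$.
\item[2.] {\bf Provable automatability.} For each $k\ge1$ and each function $s(n)\ge2^n$ there are circuits $B$ such that $P\vdash_{s^{O(1)}}\aut_P(B,\Phi(S,n^k),s)$.
\item[3.] {\bf Provable strong learning.} For each $k\ge1$ and $\beta>0$ there are deterministic non-adaptive learners $A$ of size $2^{n^\beta}$ such that $P\vdash_{2^{O(n)}}\lear(A,n^k,1/n^k)$.
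\end{itemize}
Then $3\rightarrow1\rightarrow2$. All three are equivalent if, for some functions $h_n$, $P$ has $2^{n^{O(1)}}$-size proofs of
\begin{itemize}
\item[(a)] $\ttb(h_n,2S,1/2-1/S)$, or
\item[(b)] $\ttb(h_n,2^{n^\epsilon})$, for a constant $\epsilon>2\gamma/(1+\gamma)$.
\end{itemize}
\end{theorem}

Assumption (\ref{e:PS}) implies (a). In view of Section \ref{ss:lear}, Theorem \ref{t:main} therefore contains \cite[Theorem 10]{PS}. Up to the factor 2, (a) says only that at each length the automating circuit has at least one instance to solve for some quasipolynomial bound $s$.

\begin{proof}
{\bf ($3\rightarrow1\rightarrow2$)} The first implication follows by taking $\beta<\gamma$. The second is Lemma~\ref{l:forward}(b).
\medskip

\noindent{\bf ((b)$\,\rightarrow\,$(a))} The lower bound is true, so $\epsilon<1$. Given $n$, let $m=\lfloor(n/2c_1^2)^{1/(2-\epsilon)}\rfloor$ and $T=2^{\lfloor m^\epsilon/c_1\rfloor}$. Then $c_1m^2/\log T\le n$. Lemma \ref{l:amp}, applied to $h_m$, gives $h'$ with $n$ inputs and a $2^{n^{O(1)}}$-size proof of $\ttb(h',T,1/2-1/T)$. Here $\log T=\Omega(n^{\epsilon/(2-\epsilon)})$ and $\epsilon/(2-\epsilon)>\gamma$, so $T\ge2S$.
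\medskip

\noindent{\bf ($2\rightarrow3$, assuming (a))} Let the proofs in (a) have size at most $2^{n^b}$, for an integer $b\ge2$. Fix $k$ and, without loss of generality, $\beta\le1$. Put
$$\ell=\big\lceil n^{\beta\gamma/(2b(b+2))}\big\rceil,\qquad U=2^{\ell^{b+1}},\qquad T=U^{c_2},\qquad m=\big\lceil\ell^{(b+2)/\gamma}\big\rceil.$$
Choose a constant $k'$ with $\ell^{k'}\ge(n^k\log U)^{c_2}$. Apply Lemma \ref{l:xor} to $h_\ell$ with $t=\ell^{k'}$, using Item~2 for $k'$ and the function $s'(\ell)=2^{O(\ell^b)}$. We obtain a circuit $R$ which accepts at least half of its inputs, and a proof of $\use(R,\ell^{k'})$. Both have size $2^{O(\ell^b)}\le U$.

Next, $S(m)\ge2^{K\ell^{b+2}}\ge T^3$. So Lemma \ref{l:inv}, applied to $h_m$, gives a list $Z$ and a proof of $\inv(Z,T)$, both of size $2^{O(m^b)}=2^{O(n^{\beta/2})}$. Lemma \ref{l:learn} with $t=n^k$ now yields a learner of size $2^{O(n^{\beta/2})}\le2^{n^\beta}$, with a correctness proof of size $2^{O(n)}$.
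\end{proof}

\subsection{Polynomial-size learners}

In the next theorem, $t$ ranges over $n\le t\le2^n$, and all constants are independent of $n$, $t$ and~$s$.

\begin{theorem}[Unconditional equivalence]\label{t:poly}
For every decent $P$ the following are equivalent.
\begin{itemize}
\item[1.] {\bf Provable learning.} There is $a\ge2$ such that for all $t$ there are a learner $A$ of size $t^a$ and a list $W$ with $P\vdash_{2^{O(n)}}\lear(A,W,t,1/2-1/t^a)$.
\item[2.] {\bf Provable automatability and one lower bound.} Both of the following hold.
\begin{itemize}
\item[(i)] There is $a\ge2$ such that for all $t$ and all $s\ge2^n$ there is a circuit $B$ with $P\vdash_{s^{O(1)}}\aut_P(B,\Phi(t^a,t),s)$.
\item[(ii)] $P\vdash_{2^{O(n)}}\ttb(h_n,2^{\epsilon n})$ for some $\epsilon>0$ and some functions $h_n$.
\end{itemize}
\item[3.] {\bf Provable strong learning.} For all $t$ there is a deterministic non-adaptive learner $A$ of size $t^{O(1)}$ with $P\vdash_{2^{O(n)}}\lear(A,t,1/t)$.
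\item[4.] {\bf Proof search on average.} For some $\epsilon>0$ there are $2^{O(n)}$-size circuits which, given $f$, output a $P$-proof of $\ttb(f,2^{\epsilon n})$ for at least a $2^{-O(n)}$-fraction of the functions $f$ with $n$ inputs.
\end{itemize}
\end{theorem}

\begin{proof}
The implications $3\rightarrow1$ and $4\rightarrow2$(ii) are immediate. Item 1 implies 2(i) by Lemma~\ref{l:forward}(b). It implies Item 4 by Lemma \ref{l:forward}(a) with $t=\lfloor2^{n/(4a)}\rfloor$. It remains to derive Item 3 from each of Items 2 and 4.

In both cases 2(ii) holds. Lemma \ref{l:amp} with $\log T=\Theta(m)$ increases the number of inputs only by a constant factor. So there is $\epsilon_1>0$ such that for each big $m$ some function $h'_m$ with $m$ inputs satisfies
\begin{equation}\label{e:exp}
P\vdash_{2^{O(m)}}\ttb(h'_m,2^{\epsilon_1m},1/2-2^{-\epsilon_1m}).
\end{equation}

We claim that, for some $\epsilon_2>0$ and each big $\ell$, there is a circuit $R_\ell$ of size $2^{O(\ell)}$ which accepts a $2^{-O(\ell)}$-fraction of the truth-tables of length $2^\ell$ and satisfies $P\vdash_{2^{O(\ell)}}\use(R_\ell,2^{\epsilon_2\ell})$. Under Item 2, apply Lemma \ref{l:xor} to $h'_\ell$ with $t=\lfloor2^{\epsilon_1\ell/(2a)}\rfloor$ and $S=t^a$. Under Item 4, let $R_\ell$ accept $f$ if the search circuit outputs a correct proof on $f$. Its usefulness follows from D2.

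Given $n$ and $t$, put $\ell=\lceil(2c_2/\epsilon_2)\log t\rceil$. Choose a power of two $U=t^{O(1)}$ which bounds $t$, $2^\ell$, the size of $R_\ell$ and the inverse of its acceptance probability. Then $2^{\epsilon_2\ell}\ge t^{2c_2}\ge(t\log U)^{c_2}$. Let $T=U^{c_2}$ and $m=\lceil(3/\epsilon_1)\log T\rceil$. By (\ref{e:exp}) and Lemma \ref{l:inv}, there is a list $Z$ with a proof of $\inv(Z,T)$ of size $2^{O(m)}=t^{O(1)}$. Lemma \ref{l:learn} gives Item 3.
\end{proof}

\subsection{Systems with extra axioms}

For a list $L$ of formulas, an \emph{$L$-proof} of $\phi$ consists of three parts:
\begin{itemize}
\item instances $\lambda_1,\dots,\lambda_r$ of members of $L$, given with the substitutions of circuits for atoms which produce them;
\item a \WF-proof of $\bigwedge_j\lambda_j\to\phi$;
\item arbitrary padding.
\end{itemize}
Let $\nu$ be a p-time function mapping $1^s$ to a possibly empty list of formulas, and let $L_s$ be the concatenation of the lists $\nu(1^{s'})$ for $s'<s$. A \emph{$\WF[\nu]$-proof} of size $s$ is an $L_s$-proof of size~$s$. The following is a variant of a standard construction, cf. \cite{KP89} and \cite[Corollary 3]{PS}.

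\begin{lemma}\label{l:axioms}
If $\nu$ outputs only tautologies, then $\WF[\nu]$ is an \APC-decent proof system which satisfies D1 and proves $\bigwedge L_s$ in size $\poly(s)$.
\end{lemma}

\begin{proof}
Soundness is inherited from \WF, and the proofs of $\bigwedge L_s$ exist by definition. We simulate \WF by taking $r=0$. An instance of $\lambda_j$ is an instance of the same axiom, so substitution reduces to substitution in \WF. For modus ponens, concatenate the two lists of instances and combine the two \WF-proofs. \APC verifies these operations on \WF-proofs \cite[Lemma 3]{PS}. We pad each resulting proof to be at least as long as the given ones, so all the axioms used remain available. Extension axioms are removed by substituting the circuits which they define. Thus D1 holds.

Finally, \SB proves that reflection for \WF and the validity of $\bigwedge L_s$ imply reflection for $\WF[\nu]$-proofs of size at most $s$. Both premises have short $\WF[\nu]$-proofs, so Lemma \ref{l:transfer} gives D2.
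\end{proof}

If a decent system has p-size proofs of the reflection principle for $Q$, then it simulates $Q$, by substituting a given $Q$-proof into that principle \cite{KP89}.

\begin{corollary}\label{c:main}
Let $\epsilon>0$ be rational. Assume that a language in $\NEXP\cap\mathsf{coNEXP}$ has no circuits of size $2^{n^\epsilon}$ for any sufficiently big $n$. Then there is a decent system $P_0$, given explicitly from the definition of the language, such that Items 1--3 of Theorem \ref{t:main} are equivalent for each decent $P$ simulating $P_0$, each $K>0$ and each $0<\gamma<\epsilon/(2-\epsilon)$.
\end{corollary}

\begin{proof}
Let $h_n$ be the truth-table of the language at length $n$. Let $Q$ extend \EF by accepting, for big $n$, a list of certificates for all $2^n$ values of $h_n$ as a proof of $\ttb(h_n,2^{n^\epsilon})$. These proofs have size $2^{n^{O(1)}}$. Let $P_0=\WF[\nu]$, where $\nu(1^s)$ is the reflection principle for $Q$-proofs of size at most $s$. Each $P$ simulating $P_0$ satisfies assumption (b) of Theorem \ref{t:main}.
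\end{proof}

\begin{theorem}[Automatability without learning]\label{t:limit}
Assume $\NEXP\subseteq\Ppoly$. Then every proof system $Q$ is simulated by an \APC-decent system $P$ such that
\begin{itemize}
\item for all $K>0$ and $0<\gamma<1$, Item 2 of Theorem \ref{t:main} holds and Item 1 fails;
\item Item 2(i) of Theorem \ref{t:poly} holds and Item 1 fails.
\end{itemize}
In particular, \cite[Theorem 10]{PS} without assumption (\ref{e:PS}) implies $\NEXP\not\subseteq\Ppoly$.
\end{theorem}

\begin{proof}
\emph{The system.} For integers $c,d\ge2$, put $s_i=2^{cd^i}$. Define formulas $\nu_0,\nu_1,\dots$ by recursion. The formula $\nu_i$ is the conjunction of the reflection principle for $Q$-proofs of size at most $s_i$ with the translation $\mu_i$ of
\begin{quote}
``no $(\nu_0,\dots,\nu_{i-1})$-proof of size at most $s_i$ proves a formula $\ttb(f,S,\epsilon)$ with $|f|\le s_i$ and $(\log s_i)^c\le S\le s_i$''.
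\end{quote}
The list $\nu_0,\dots,\nu_{i-1}$ is hardwired in $\mu_i$, and $\epsilon$ is represented by the integer $\lfloor\epsilon|f|\rfloor$. If the list has length at most $s_i$, then $\nu_i$ can be constructed in time $s_i^{O(1)}$, with an exponent depending only on $Q$. Fix $d$, independently of $c$, so that this time and the length of the extended list are at most $s_i^d=s_{i+1}$. By induction, $\nu_i$ is constructible in time $\poly(s_i)$, uniformly in $c$.

Let $\nu(1^{s_i})=\nu_i$, let $\nu$ be empty on other inputs, and put $P=\WF[\nu]$. A $P$-proof of size at most $s_i$ is then a $(\nu_0,\dots,\nu_{i-1})$-proof.
\medskip

\noindent\emph{Choice of $c$.} Consider the following verifier $V(x,y)$. It checks that $x=1^c0\cdots0$ and $|x|=cd^i$ for some $c\ge2$ and some $i$, so that $|x|=\log s_i$. It constructs $\nu_0,\dots,\nu_{i-1}$ for this $c$. It accepts if $y$ encodes a counterexample $(f,S,\epsilon,\pi)$ to $\mu_i$, with the truth-table $f$ written as a prefix of $y$.

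This is a single algorithm for all $c$, and it runs in time $2^{O(|x|)}$. A circuit for $y$ gives one for $f$ by fixing some inputs. So, by Proposition \ref{p:ikw}, there is a constant $c^*\ge2$ such that for all $c$ and $i$, if $\mu_i$ has a counterexample, then it has one in which $f$ has a circuit of size $(\log s_i)^{c^*}$. Fix $c=c^*$.
\medskip

\noindent\emph{Soundness.} Suppose $i$ is least such that $\nu_i$ is not a tautology. Then $\mu_i$ has a counterexample in which $f$ has a circuit of size $(\log s_i)^c\le S$. So $\ttb(f,S,\epsilon)$ is not a tautology. But it has a proof from the tautologies $\nu_0,\dots,\nu_{i-1}$, which is impossible. By Lemma \ref{l:axioms}, $P$ is \APC-decent. Since $s_{i+1}=s_i^d$, it has p-size proofs of reflection for $Q$, so it simulates $Q$.
\medskip

\noindent\emph{Provable learning fails.} Either version of Item 1 gives, by Lemma \ref{l:forward}(a), a $P$-proof of size $2^{O(n)}$ of some formula $\ttb(f,n^{c+1})$. The least $s_i$ above this size satisfies $\log s_i=O(n)$. For big $n$ we have $n^{c+1}\ge(\log s_i)^c$, contradicting $\mu_i$.
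\medskip

\noindent\emph{Provable automatability holds.} Let $b\ge1$ be a constant such that circuits of size $t\ge n$ are described by $t^b$ bits. We treat both cases together: either $t=n^k$ and $S=2^{Kn^\gamma}$, or $n\le t\le2^n$ and $S=t^{bc+1}$. In both cases, for big $n$ and any $s\ge2^n$,
$$(dt^b)^c\le S\le2^{t^b}\qquad\text{and}\qquad S\le s^{O(1)}.$$

If $s\ge2^{t^b}$, we use exhaustive search. Let $A$ output the circuit described by its random input, and let $W$ list all descriptions. Then \EF proves $\lear(A,W,t,1/2-1/S)$ in size $\poly(s)$, and Lemma \ref{l:forward}(b) gives the required circuit and proof.

If $s<2^{t^b}$, take the least $s_i\ge\max(s,S)$. Then $s_i\le\max(s,S)^d\le s^{O(1)}$ and $(\log s_i)^c\le(dt^b)^c\le S$. It is a fact that $L_j$ is contained in $\nu_0,\dots,\nu_{i-1}$ for every $j\le s$. Hence \SB derives from the statement $\mu_i$ that no formula $\ttb(f,S,1/2-1/S)$ has a $P$-proof of size at most $s$. This makes $\aut_P(B,\Phi(S,t),s)$ true for a constant circuit $B$. As $P$ proves $\mu_i$ in size $\poly(s_i)$, Lemma \ref{l:transfer} gives a proof of size $s^{O(1)}$.
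\end{proof}

\end{document}
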